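\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\def\IQ{{\mathbb Q}}
\def\IZ{{\mathbb Z}}
\def\IR{{\mathbb R}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\aut{{\operatorname{aut}}}
\def\Aut{{\operatorname{Aut}}}
\def\map{{\operatorname{map}}}
\def\diff{{\operatorname{Diff}}}
\def\homeo{{\operatorname{Homeo}}}
\def\bdiff{{\widetilde{\operatorname{Diff}}}}
\def\interior{{\operatorname{int}}}
\def\Perf{{\operatorname{Perf}}}
\def\HH{{\operatorname{HH}}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\aug}{aug}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{THMA}{Theorem A}
\newtheorem*{THMB}{Theorem B}
\newtheorem*{THMC}{Theorem C}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{Rational Homological Instability for Automorphisms of Manifolds}
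\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that connected sum with a closed oriented manifold $N$ of dimension $d\geq 3$ never gives rational homological stability for homotopy automorphisms or block diffeomorphisms if $N$ is not simply connected. Whatever the initial manifold, from the fifth summand on every stabilization map has infinite dimensional cokernel in degree $d-1$. In particular, the stability theorems of Berglund--Madsen and Grey extend to no oriented summand with non-trivial fundamental group in these dimensions. The proof uses a new characteristic class of fibrations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a compact connected oriented smooth manifold. We write $\aut_\partial(X)$ for the topological monoid of orientation preserving self-equivalences of $X$ that restrict to the identity on $\partial X$. The cohomology of $B\aut_\partial(X)$ is the ring of characteristic classes of oriented fibrations with fiber $X$ and trivialized boundary.

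Fix two such manifolds $M$ and $N$ of dimension $d$, where $\partial M\neq\emptyset$ and $N$ is closed. Put $M_0=M$, and let $M_g$ be the boundary connected sum of $M_{g-1}$ and $N\smallsetminus\interior(D^d)$, so that
$$M_g\cong M\# N\#\cdots\# N\qquad(g\text{ copies of }N).$$
Extension by the identity gives a stabilization map $B\aut_\partial(M_{g-1})\to B\aut_\partial(M_g)$. Rational homological stability is the statement that, in each fixed degree, it induces an isomorphism on rational homology for all large $g$. Berglund and Madsen \cite{BM13,BM20} proved this for $M$ a disk and $N=S^p\times S^p$ with $p\geq3$. Grey \cite{Gre17} proved it for $N=S^p\times S^q$ with $3\leq p\leq q<2p-1$, when $M$ is a punctured connected sum of such products. One would like to know for which $M$ and $N$ stability holds. Our first theorem answers this question whenever $N$ is not simply connected.

\begin{THMA}
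Let $d\geq3$ and $\pi_1(N)\neq1$. For every $M$, every $j\geq1$ and every $g\geq5j$, the stabilization map
$$H_{j(d-1)}(B\aut_\partial(M_{g-1});\IQ)\to H_{j(d-1)}(B\aut_\partial(M_g);\IQ)$$
has infinite dimensional cokernel.
\end{THMA}

For example, $N$ can be $S^1\times S^{d-1}$, a torus, a lens space, or any closed oriented $3$-manifold other than $S^3$. The bound on $d$ is necessary: for surfaces the monoid $\aut_\partial(M_g)$ is equivalent to the mapping class group, and stability is Harer's theorem \cite{Har85}. The degree $d-1$ cannot be lowered in general, since for $M=D^d$ and $N=S^1\times S^{d-1}$ stability holds in all smaller degrees (Proposition \ref{sharp}).

The results of Berglund--Madsen and Grey also cover the group $\bdiff_\partial(X)$ of block diffeomorphisms. A $k$-simplex of this semisimplicial group is an orientation preserving diffeomorphism of $X\times\Delta^k$ that preserves the faces and is the identity near $\partial X\times\Delta^k$. There is a map $B\bdiff_\partial(X)\to B\aut_\partial(X)$, compatible with extension by the identity.

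\begin{THMB}
Let $d\geq3$ and $\pi_1(N)\neq1$. For every $M$, every $j\geq1$ and every $g\geq5j$, the stabilization map
$$H_{j(d-1)}(B\bdiff_\partial(M_{g-1});\IQ)\to H_{j(d-1)}(B\bdiff_\partial(M_g);\IQ)$$
has infinite dimensional cokernel.
\end{THMB}

The cohomology classes that detect these cokernels vanish on fiber bundles. They therefore also measure the difference between the various automorphism spaces. Homeomorphisms and diffeomorphisms are again taken to preserve the orientation.

\begin{THMC}
Let $X$ be a connected sum of at least $5j$ compact oriented manifolds of dimension $d\geq3$, none of which is simply connected. Then the maps
$$B\homeo_\partial(X)\to B\aut_\partial(X)\qquad\text{and}\qquad B\diff_\partial(X)\to B\bdiff_\partial(X)$$
have infinite dimensional cokernel on $H_{j(d-1)}(-;\IQ)$.
\end{THMC}

In dimension three this contrasts with what is known about diffeomorphisms. Hatcher and Wahl \cite{HW10} proved homological stability for mapping class groups under connected sum with an arbitrary compact oriented $3$-manifold. Boyd, Bregman and Steinebrunner \cite{BBS24} showed that $B\diff_\partial(X)$ is homotopy finite for every compact connected oriented $3$-manifold with non-empty boundary.

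In higher dimensions, work on stability has concentrated on simply connected summands. For homotopy automorphisms, Krannich \cite{Kra20} improved the range of \cite{BM20}, Stoll \cite{Sto24} computed stable cohomology in Grey's setting, and Lindell and Saleh \cite{LS21} proved representation stability of the rational homotopy groups for arbitrary simply connected $N$. For diffeomorphisms there are the theorems of Galatius--Randal-Williams \cite{GRW18}, Perlmutter \cite{Per16} and Friedrich \cite{Fri17}. The last of these allows $M$ to have a fundamental group, which then does not change with $g$. Konno and Lin \cite{KL22} found instability for diffeomorphisms of simply connected $4$-manifolds using gauge theory. Since our classes vanish on bundles, they say nothing about stability for $B\diff_\partial(M_g)$.

\subsection*{Outline of the argument}
Let $\pi=\pi_1(X)$. We construct a characteristic class
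$$\kappa\in H^{d-1}(B\aut_\partial(X);\IQ[\cO(\pi)]),$$
where $\cO(\pi)$ is the set of conjugacy classes of pairs consisting of an element $\gamma\neq1$ and a double coset $\langle\gamma\rangle\delta\langle\gamma\rangle$. Each $\Aut(\pi)$-orbit in $\cO(\pi)$ then gives a rational characteristic class. If $\gamma$ lies in no proper free factor of $\pi$, this class vanishes on all stabilized fibrations. We produce suitable orbits in Section \ref{groups}.

The class $\kappa$ has two ingredients. The first is the free loop transfer \cite{LM19}, in its fiberwise form as the Dennis trace of the parametrized Euler characteristic of \cite{DWW03}. It turns a cycle in the base into a cycle of loops in the fibers. In Section \ref{transfer} we compute it for certain fibrations over spheres by Fox calculus. The second ingredient, in Section \ref{classes}, counts self-intersections of these loops using only Poincar\'e duality. It is a homotopy invariant version of the Goresky--Hingston coproduct \cite{GH09}.

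In Section \ref{barbells} we construct block diffeomorphisms on which $\kappa$ is non-zero. We start with the barbell diffeomorphisms of Budney and Gabai \cite{BG19,BG23}. The two spheres of our barbell are connected sum spheres, and its bar passes through both of them. Such a barbell is only immersed in $X$, but its product with a disk embeds in $X\times\IR^{d-2}$, and this is enough to define a block diffeomorphism. The theorems are deduced in Section \ref{instability}.

Several related ideas appear in earlier work. Naef \cite{Nae21} found a relation between the string coproduct and the Dennis trace. Naef and Stoll \cite{NS26} give algebraic models for the fiberwise transfer and use it to find characteristic classes of fibrations that vanish on manifold bundles. Our formula for the transfer is a group ring analogue of the Enomoto--Satoh trace \cite{ES14}, and the definition of $\kappa$ was suggested by the two-loop part of the trace of Conant, Kassabov and Vogtmann \cite{CKV13}.

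Throughout, chains and homology have rational coefficients unless others are indicated. We assume $d\geq3$ and put
$$n=d-1,\qquad k=d-2.$$
Different occurrences of $\pm$ are independent. The argument is arranged so that none of these signs has to be determined.

\section{Free factors and automorphisms of free products}\label{groups}

All groups in this section are finitely generated, and the rank of a group is its minimal number of generators. A subgroup $A\subset\pi$ is a \emph{free factor} if $\pi=A*A'$ for some $A'$. We use three classical facts, see \cite{LyS77}. Rank is additive under free products (Grushko). The intersection of two free factors is a free factor of both (Kurosh). A free factor that contains a non-trivial power of $x$ contains $x$.

By the first two facts, every $x\in\pi$ lies in a smallest free factor $A(x)$. We say that $x$ \emph{fills} $A(x)$. For $\phi\in\Aut(\pi)$ we have $A(\phi x)=\phi A(x)$.

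\begin{lem}\label{forest}
Let $Q_1,\dots,Q_r\subset\pi$ be cyclic subgroups such that $Q_1*\cdots*Q_r\to\pi$ is injective. Let $1\neq q_i\in Q_i$, and assume that $q_i$ does not generate $Q_i$ if $Q_i$ is infinite. Then $A(q_1\cdots q_r)$ contains every $Q_i$.
\end{lem}

\begin{proof}
Put $A=A(q_1\cdots q_r)$ and write $\pi=A*A'$. Let $\theta:\pi\to\IQ\pi$ be the crossed homomorphism, $\theta(xy)=\theta(x)+x\theta(y)$, which vanishes on $A$ and is given by $\theta(b)=b-1$ on $A'$. The prefixes of a word in normal form are distinct, so $\theta(x)=0$ only for $x\in A$. It suffices to show that $\theta(q_i)=0$ for all $i$.

There is a non-unit $\lambda_i\in\IQ Q_i$ with $\theta(q_i)\in\lambda_i\IQ\pi$. If $Q_i$ is infinite, then $q_i=u^m$ for a generator $u$ and some $m\geq2$, and we take $\lambda_i=1+u+\cdots+u^{m-1}$. If $q_i$ has finite order $m$, then $(1+q_i+\cdots+q_i^{m-1})\theta(q_i)=0$, and we can take $\lambda_i=q_i-1$.

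Put $p_i=q_1\cdots q_{i-1}$, $Q_i'=p_iQ_ip_i^{-1}$ and $f_i=p_i\theta(q_i)$. Then $\sum f_i=\theta(q_1\cdots q_r)=0$. Since $f_i\in(p_i\lambda_ip_i^{-1})\IQ\pi$, the support of $f_i$ cannot meet a coset $Q_i'x$ in exactly one point.

Consider the bipartite graph whose vertices are the elements $x\in\pi$ and the cosets $Q_i'x$, with an edge $(x,i)$ from $x$ to $Q_i'x$. The $Q_i'$ form another free product decomposition of $Q_1*\cdots*Q_r$, so this graph is a forest. The edges $(x,i)$ with $x$ in the support of $f_i$ form a finite subgraph. By the previous paragraph it has no vertex of valence one, so it is empty. Thus all $f_i$ vanish.
\end{proof}

A \emph{homogeneous quasimorphism} is a function $\varphi:P\to\IR$ on a group such that $\varphi(x^m)=m\varphi(x)$ for $m\in\IZ$ and $\varphi(xy)-\varphi(x)-\varphi(y)$ is bounded.

\begin{thm}[Fournier-Facio--Wade \cite{FW23}]\label{quasi}
Every finitely generated group with infinitely many ends admits a non-zero homogeneous quasimorphism that is invariant under all automorphisms.
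\end{thm}

\begin{lem}\label{filling}\mbox{}
\begin{enumerate}
\item Every non-trivial group $G$ is filled by an element that has finite order or is the square of an element of infinite order.
\item Let $P$ be a free product of at least three non-trivial groups. Then $P$ is filled by an element $v$ such that, for all $m\neq0$, no automorphism of $P$ sends $v^m$ to $v^{-m}$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $v\in G$ has infinite order and does not fill $G$. Write $G=A(v)*A'$ and choose $1\neq b\in A'$. For $m\geq2$ the element $v'=v^m\cdot bv^mb^{-1}$ has infinite order. By Lemma \ref{forest}, $A(v')$ contains $v$ and $bvb^{-1}$, so it has larger rank than $A(v)$. After finitely many such steps we reach an element of infinite order that fills $G$, and its square fills $G$ too. If $G$ has no element of infinite order, it is freely indecomposable, and every non-trivial element fills it. This proves (1).

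The group $P$ has infinitely many ends. Let $\varphi$ be as in Theorem \ref{quasi}, and start the procedure above with an element $v$ such that $\varphi(v)\neq0$. The difference $\varphi(v')-2m\varphi(v)$ is bounded independently of $m$. Taking $m$ large at each step, we reach a filling element on which $\varphi$ is non-zero. This proves (2).
\end{proof}

\begin{defi}
Let $\cO(\pi)$ be the set of pairs $(\gamma,\delta)\in\pi\times\pi$ with $\gamma\neq1$, modulo the equivalence relation
$$(\gamma,\delta)\sim(c\gamma c^{-1},c\gamma^i\delta c^{-1}),\qquad c\in\pi,\ i\in\IZ.$$
We write $\{\gamma,\delta\}$ for the class of $(\gamma,\delta)$.
\end{defi}

For fixed $\gamma$, this class depends only on $\langle\gamma\rangle\delta\langle\gamma\rangle$. The group $\Aut(\pi)$ acts on $\cO(\pi)$, and inner automorphisms act trivially. For $x\in\pi$ let $\rho(x)\in\{1,2,\dots,\infty\}$ be the supremum of those $m$ for which $x$ is an $m$-th power in $\pi$. Then
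$$\rho\{\gamma,\delta\}=\sup_{i\in\IZ}\rho(\gamma^i\delta)$$
is an $\Aut(\pi)$-invariant function on $\cO(\pi)$.

Now suppose that $\pi$ has a free factor $P*G_1*G_2$. Let $P$ and $v\in P$ be as in Lemma \ref{filling}(2), and let $\alpha\in G_1$ and $\beta\in G_2$ be as in Lemma \ref{filling}(1). Since $v$ fills $P$, it is conjugate to a cyclically reduced word of length at least two in the factors of $P$. Hence
\begin{equation}\label{roots}
m\leq\rho(v^m)<\infty\qquad\text{for }m\geq1.
\end{equation}

\begin{prop}\label{orbits}
Let $w=v^m$, where $m\geq2$ and $\rho(w)\neq\rho(\alpha)$, and put $\gamma=w\beta\alpha$. Let $x\in\{w,\alpha\}$ and $\epsilon,\eta\in\{1,-1\}$.
\begin{enumerate}
\item For $e\neq0$ the element $w^e\beta\alpha$ fills $P*G_1*G_2$.
\item We have $\rho\{\gamma^\epsilon,x^\eta\}=\rho(x)$.
\item If an automorphism of $\pi$ sends $\{\gamma,w\}$ to $\{\gamma^\epsilon,x^\eta\}$, then $x=w$ and $\epsilon=\eta=1$.
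\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{forest}, $A(w^e\beta\alpha)$ contains $v$, $\beta$ and $\alpha$. This gives (1).

For (2) we show that $\gamma^ix^\eta$ is not a proper power if $i\neq0$. Up to conjugation and inversion, this element is obtained from $(w\beta\alpha)^{|i|}$ by deleting one occurrence of $x$ or replacing it by $x^2$. (If $x^2=1$, the two operations agree.) The result is a cyclically reduced word of length at least two in the factors $P,G_1,G_2$. If it is an $l$-th power, then it is an $l$-fold repetition of a shorter word. But the syllable $\beta$ occurs $|i|$ times and the syllable $x$ occurs $|i|-1$ times, so $l=1$.

In (3) we get $x=w$ from (2). After composing the automorphism $\phi$ with an inner one, we have $\phi(\gamma)=\gamma^\epsilon$ and $\phi(w)=\gamma^iw^\eta$. Since $w$ is a proper power, $i=0$. Thus $\phi$ preserves $A(w)=P$, and $\eta=1$ by the choice of $v$. If $\epsilon=-1$, then $\phi(\beta\alpha)=\phi(w^{-1}\gamma)=(\gamma w)^{-1}$ is conjugate to $(w^2\beta\alpha)^{-1}$. This contradicts (1), because $A(\beta\alpha)\subset G_1*G_2$ has smaller rank than $P*G_1*G_2$.
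\end{proof}

\section{The free loop transfer}\label{transfer}

For a space $Z$, let $LZ$ be its free loop space and let $\rot:H_i(LZ)\to H_{i+1}(LZ)$ be the operator given by rotating loops. Let $\Perf(Z)$ be the $\infty$-category of compact objects among local systems of rational chain complexes on $Z$. A map $i:Z\to Z'$ induces a functor $i_!:\Perf(Z)\to\Perf(Z')$ by left Kan extension. If $Z$ is based and connected, $\Perf(Z)$ is the category of perfect left $C_*(\Omega Z)$-modules. We need the following standard properties of Hochschild homology, see \cite{Goo85,Kel99,BGT13,LM19,CCRY22}.

\begin{itemize}
\item[(H1)] There is a natural equivalence $\HH(\Perf(Z))\simeq C_*(LZ)$ under which Connes' operator corresponds to $\rot$. The canonical map from $C_*(\Omega Z)$ to its Hochschild complex corresponds to the inclusion $\Omega Z\subset LZ$. In particular, graded commutators in $H_*(\Omega Z)$ vanish in $H_*(LZ)$.
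\item[(H2)] An exact functor induces a map on $\HH_*$ which commutes with Connes' operator, and this map is additive for cofiber sequences of functors. The Dennis trace is a natural map $\mathcal C^\simeq\to\Omega^\infty\HH(\mathcal C)$ defined on the space of objects of $\mathcal C$. It factors through $K$-theory, so it is additive for families of cofiber sequences.
\item[(H3)] Let $R$ and $\Lambda$ be dg algebras, and let $J$ be an $(R,\Lambda)$-bimodule such that $H_*(J)$ is finitely generated and free over $H_*(R)$. The map $\HH_*(\Lambda)\to\HH_*(R)$ induced by $J\otimes_\Lambda-$ sends the class of $s\in H_*(\Lambda)$ to the class of the supertrace of $s$ acting on $H_*(J)$.
\end{itemize}

\subsection{The fiberwise transfer}
Let $p:E\to B$ be a fibration with homotopy finite fibers $E_b$. Let $L_BE\subset LE$ be the space of loops that lie in a fiber. The constant local system $\IQ_{E_b}$ belongs to $\Perf(E_b)$. Its Dennis trace is natural in $b$, so it defines a map of local systems on $B$
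$$\tau:\IQ\to\big(b\mapsto C_*(LE_b)\big).$$
This construction commutes with pullback. It induces maps
$$\tau_*:H_*(B)\to H_*(L_BE)\qquad\text{and}\qquad\tau^*:H^*(L_BE;V)\to H^*(B;V),$$
for every local system $V$ of vector spaces on $B$. The functor $p^*:\Perf(B)\to\Perf(E)$ induces the \emph{free loop transfer} $p^!:H_*(LB)\to H_*(LE)$, which commutes with $\rot$.

\begin{lem}\label{tau}\mbox{}
\begin{enumerate}
\item Suppose that $E=E'\cup_{B\times Z_0}(B\times Z)$ for a subfibration $E'$ with homotopy finite fibers and a finite CW pair $(Z,Z_0)$. Then $\tau_E$ is the sum of the image of $\tau_{E'}$ and a map that factors through the chains on the constant loops.
\item The composite $H_*(B)\xrightarrow{\tau_*}H_*(L_BE)\to H_*(LE)$ is the restriction of $p^!$ to the constant loops $B\subset LB$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) we can assume that a single $r$-cell is attached. Let $e_b:*\to E_b$ be its center and $i:E'_b\to E_b$ the inclusion. There is a cofiber sequence
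$$i_!\IQ_{E'_b}\to\IQ_{E_b}\to(e_b)_!\IQ[r],$$
natural in $b$. By naturality of the Dennis trace, the trace of $(e_b)_!\IQ$ is the constant loop at $e_b$. Now use additivity.

For (2) apply the Dennis trace to the base change equivalence $(E_b\to E)_!\IQ_{E_b}\simeq p^*b_!\IQ$, which is natural in $b$.
\end{proof}

\subsection{A trace formula}
Let $Y$ be a based space that is homotopy equivalent to a finite wedge of circles and $n$-spheres. Its fundamental group $F$ is free on the classes $x_i$ of the circles. Its universal cover is a wedge of $n$-spheres, so the Bott--Samelson theorem identifies the Pontryagin ring with the free algebra
$$T=H_*(\Omega Y)=\IQ\langle x_i^{\pm1},y_l\rangle,$$
where the $y_l$ correspond to the $n$-spheres and have degree $k$. The kernel $I$ of the augmentation $\aug:T\to\IQ$ is a free left $T$-module on the elements $\bar x_i=x_i-1$ and $\bar y_l=y_l$. As $u$ runs through the generators $x_i$ and $y_l$, the \emph{Fox derivatives} $\partial_u:T\to T$ are defined by $t-\aug(t)=\sum_u\partial_u(t)\bar u$. They satisfy
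\begin{equation}\label{fox}
\partial_u(tt')=\partial_u(t)\aug(t')+t\,\partial_u(t').
\end{equation}

A based map $f:S^k\to\aut_*(Y)$ into the based self-equivalences induces a map $S^k\times\Omega Y\to\Omega Y$. Let $\xi(t)\in T$ be the image of $[S^k]\times t$. Clutching along $f$ gives a fibration $p:E\to S^n$ with fiber $Y$ and with a section.

\begin{prop}\label{trace}
In $H_n(L_{S^n}E)$ we have
$$\tau_*[S^n]=\sum_u\pm\rot\big(\partial_u\xi(u)\big)+t_0+t_1,$$
where $t_0$ is supported on the component of the contractible loops and $t_1$ lies in the image of $H_n(\Omega Y)$.
\end{prop}

\begin{proof}
We first compute $p^!$ on the generator $s$ of $H_*(\Omega S^n)=\IQ[s]$, which has degree $k$. Use Moore loops, and put $R=C_*(\Omega E)$ and $\Lambda=C_*(\Omega S^n)$. The section splits the map of dg algebras $R\to\Lambda$, so we get an exact sequence of $(R,\Lambda)$-bimodules
$$0\to J\to R\to\Lambda\to0.$$
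The functor $p^*$ is given by the bimodule $\Lambda$. Multiplication $\Omega S^n\times\Omega Y\to\Omega E$ is an equivalence, so $H_*(R)=\IQ[s]\otimes T$. Conjugation by $\Omega S^n$ on $\Omega Y$ is the holonomy action, which gives the relation
$$st-(-1)^{k|t|}ts=\pm\xi(t)\qquad\text{for }t\in T.$$
The module $H_*(J)=\IQ[s]\otimes I$ is free over $H_*(R)$ on the elements $\bar u$, and
$$\bar u\,s=\pm s\bar u\pm\xi(u)=\pm s\bar u\pm\sum_{u'}\partial_{u'}\xi(u)\,\bar u'.$$
Apply (H3) to $J$ and to $R$. By additivity there is an integer $m$ such that
\begin{equation}\label{ps}
p^!(s)=ms+\sum_u\pm\partial_u\xi(u)\quad\in H_k(LE).
\end{equation}

Evaluation $H_n(LS^n)\to H_n(S^n)$ is an isomorphism. Indeed, its kernel comes from $H_n(\Omega S^n)$, which is zero for $n>2$ and is spanned by the graded commutator $[s,s]=2s^2$ for $n=2$. It follows that $\pm\rot(s)$ is the class of the constant loops. By Lemma \ref{tau}(2), the image of $\tau_*[S^n]$ in $H_n(LE)$ is therefore $\pm\rot(p^!s)$. The class $s$ consists of contractible loops, and $L_{S^n}E\to LE$ is a bijection on components. So (\ref{ps}) gives the asserted formula, with a class $t_1$ in the kernel of $H_n(L_{S^n}E)\to H_n(LE)$.

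Compare the Serre spectral sequences of the evaluation maps $L_{S^n}E\to E$ and $LE\to E$. The map of fibers $\Omega Y\to\Omega E$ is an isomorphism on $H_0$, so $t_1$ maps to zero under the edge homomorphism to $H_n(E;T_0)$. We have $T_q=0$ for $0<q<k$. The vector space $T_k$ has a basis of elements $ay_lb$ with $a,b\in F$, which $F$ permutes freely by conjugation. Hence $H_1(E;T_k)=H_1(F;T_k)=0$. The only remaining term of total degree $n$ is $H_0(E;T_n)$, so $t_1$ comes from the fiber $\Omega Y$.
\end{proof}

\section{On characteristic classes of fibrations}\label{classes}

Let $X$ be a compact connected oriented $d$-manifold with fundamental group $\pi$. Let $E\to B$ be the fibration classified by a map $B\to B\aut_\partial(X)$. Since inner automorphisms act trivially on $\cO(\pi)$, the vector spaces $\IQ[\cO(\pi_1E_b)]$ do not depend on base points. They form a local system $V$ on $B$.

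\subsection{The definition of $\kappa$}
Let $\cP$ be the local system on $E\times_BE$ whose value at $(x,x')\in E_b\times E_b$ has as a basis the homotopy classes of paths from $x$ to $x'$ in $E_b$. We begin by constructing a diagonal class with coefficients in $\cP$.

Write $\partial$ for the boundary of $E_b$. The local system $b\mapsto C_*(E_b,\partial)$ has no homology above degree $d$, so the orientations determine a map of local systems $\IQ[d]\to C_*(E_b,\partial)$. Cap product with its square is a map of local systems
$$C^{2d-*}(E_b\times E_b,\partial\times E_b;\cP)\to C_*(E_b\times E_b,E_b\times\partial;\cP).$$
It is an equivalence by Poincar\'e--Lefschetz duality for $X\times X$. The diagonal of $E_b$, with the constant paths as coefficients, gives a map from $\IQ[d]$ to the target. Lift it along the equivalence and pass to absolute cohomology. This defines a class
$$\Delta\in H^d(E\times_BE;\cP),$$
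which is natural under pullback. Its restriction to a fiber $X\times X$ is Poincar\'e dual to the diagonal. On a product of two transverse cycles of complementary dimensions, it therefore counts intersection points with signs, each weighted by the constant path at that point.

Consider the map
$$e:S^1\times L_BE\to E\times_BE,\qquad(t,\ell)\mapsto(\ell(0),\ell(t)).$$
Define a map of local systems $e^*\cP\to V$ as follows. Over contractible loops it is zero. Otherwise it sends a path $a$ from $\ell(0)$ to $\ell(t)$, where $0\leq t\leq1$, to
$$\big\{\ell,\ a\cdot(\ell|_{[0,t]})^{-1}\big\}.$$
The values at $t=0$ and $t=1$ agree because $\{\gamma,\delta\}=\{\gamma,\delta\gamma^{-1}\}$. Apply this map to $e^*\Delta$ and take the slant product with $[S^1]$. The result is a class $c\in H^n(L_BE;V)$.

\begin{defi}
We put $\kappa=\tau^*(c)\in H^n(B;V)$.
\end{defi}

All steps commute with pullback, so $\kappa$ is a characteristic class. We use the same symbol for the universal class on $B\aut_\partial(X)$.

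\begin{prop}\label{vanishing}\mbox{}
\begin{enumerate}
\item Let $X'\subset X$ be a compact connected submanifold of codimension zero. Let $V'\subset V$ be spanned by the classes $\{\gamma,\delta\}$ for which $\gamma$ is conjugate into the image of $\pi_1(X')$. Then the pullback of $\kappa$ to $B\aut_\partial(X')$ comes from $H^n(B\aut_\partial(X');V')$.
\item The pullback of $\kappa$ to $B\homeo_\partial(X)$ is zero.
\end{enumerate}
\end{prop}

\begin{proof}
The class $c$ vanishes on the contractible loops, and its restriction to the loops in the subfibration with fiber $X'$ has coefficients in $V'$. So (1) follows from Lemma \ref{tau}(1).

Dwyer, Weiss and Williams \cite{DWW03} proved that the parametrized $A$-theory Euler characteristic of a bundle of compact topological manifolds lifts along the assembly map. After applying the Dennis trace, this says that $\tau$ factors through the chains on the constant loops; see also \cite[Section 6.3]{NS26}. This gives (2).
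\end{proof}

Part (2) is used only for Theorem C.

\subsection{Evaluation on spheres}
A based map $f:S^k\to\aut_\partial(X)$ determines a fibration over $S^n$. Since $n\geq2$, the local system $V$ is trivial there. We put
$$\kappa(f)=\langle\kappa,[S^n]\rangle\in\IQ[\cO(\pi)].$$

\begin{prop}\label{evaluate}
Let $Y\subset X$ be a based subpolyhedron that is homotopy equivalent to a wedge of circles and $n$-spheres. Suppose that every map in the family $f$ sends $Y$ to itself and fixes the base point and the closure of $X\smallsetminus Y$. With $\xi$ defined by the restriction of $f$ to $Y$, we have
$$\kappa(f)=\sum_u\pm\big\langle c,\rot(\partial_u\xi(u))\big\rangle.$$
\end{prop}

\begin{proof}
By Lemma \ref{tau}(1) we can use the transfer of the subfibration with fiber $Y$, which is given by Proposition \ref{trace}. The class $c$ vanishes on $t_0$ by definition. On $S^1\times\Omega Y$ the map $e$ factors through $\{*\}\times Y$, which is equivalent to a complex of dimension at most $d-1$. So $e^*\Delta$ vanishes there, and $c$ vanishes on $t_1$ as well.
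\end{proof}

The terms in this formula are intersection numbers.

\begin{lem}\label{intersect}
Let $\Sigma\subset\interior(X)$ be an embedded $n$-sphere, joined to the base point by a path, and let $y\in H_k(\Omega X)$ be its class. Represent $1\neq\gamma\in\pi$ by a loop transverse to $\Sigma$. For each intersection point $p$, let $\delta_p\in\pi$ be the loop that follows $\gamma$ to $p$ and returns through $\Sigma$ and the chosen path. Then
$$\langle c,\rot(y\gamma)\rangle=\sum_p\big(\pm\{\gamma,\delta_p\}\pm\{\gamma,\delta_p^{-1}\}\big).$$
\end{lem}

\begin{proof}
The sphere and the loop define a map $W=S^n\vee S^1\to X$. The class $y\gamma$ comes from a family of loops $\ell_\zeta$ in $W$, indexed by $\zeta\in S^k$, which first sweep out $S^n$ and then run around $S^1$. Up to sign, the left hand side is the value of $\Delta$ on the cycle
$$S^1\times S^1\times S^k\to W\times W,\qquad(t,t',\zeta)\mapsto(\ell_\zeta(t),\ell_\zeta(t')),$$
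after the change of coefficients from $\cP$ to $V$.

This change of coefficients is already defined on $W\times W$. A path in $X$ between the images of two points of $W$ can be closed up by paths in $W$ to the base point. This gives a loop $\delta$ whose double coset $\langle\gamma\rangle\delta\langle\gamma\rangle$ is well defined, and the path is sent to $\{\gamma,\delta\}$. We are therefore evaluating a class with constant coefficients on $W\times W$. The homology class of the cycle is
$$\pm[S^1]\times[S^n]\pm[S^n]\times[S^1].$$
On the first summand the intersection point $p$ contributes $\pm\{\gamma,\delta_p\}$, and on the second it contributes $\pm\{\gamma,\delta_p^{-1}\}$.
\end{proof}

\section{On barbell block diffeomorphisms}\label{barbells}

\subsection{The barbell family}
We recall the construction of Budney and Gabai \cite{BG19,BG23}. Let $D_1,D_2\subset\interior(D^d)$ be two small disjoint round disks, and put
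$$K=D^d\smallsetminus\interior(D_1\sqcup D_2)\simeq S^n\vee S^n.$$
The spheres $\partial D_1$ and $\partial D_2$ form a basis of $\pi_n(K)$. Translating the disks so that their centers are $a/2$ and $-a/2$, for $a\in S^n$, gives an element of $\pi_n$ of the space of embeddings $D_1\sqcup D_2\to\interior(D^d)$. By isotopy extension it determines an element of $\pi_k(\diff_\partial(K))$. Represent this element by a smooth family $\mu_\zeta$, $\zeta\in D^k$, which is the identity near $\partial K$ and for $\zeta$ near $\partial D^k$.

For a map $\iota:(D^i,\partial D^i)\to(K,\partial K)$ with $i\geq1$, the two maps $D^k\times D^i\to K$ given by $\mu_\zeta(\iota(x))$ and by $\iota(x)$ agree on the boundary. We call their difference class $\var(\iota)\in\pi_{k+i}(K)$ the \emph{variation} of $\iota$.

\begin{lem}\label{variation}\mbox{}
\begin{enumerate}
\item An arc from $\partial D^d$ to $\partial D_1$ has variation $\pm[\partial D_2]$. An arc from $\partial D^d$ to $\partial D_2$ has variation $\pm[\partial D_1]$.
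\item The variation of an $n$-disk with boundary in $\partial D^d$ is a multiple of the Whitehead product of $[\partial D_1]$ and $[\partial D_2]$.
\end{enumerate}
\end{lem}

\begin{proof}
The family of embeddings becomes nullhomotopic if one disk is forgotten. So $\mu$ becomes nullhomotopic in $\diff_\partial(K\cup D_1)$ and in $\diff_\partial(K\cup D_2)$. The variation in (2) therefore lies in the kernel of $\pi_{2n-1}(S^n\vee S^n)\to\pi_{2n-1}(S^n\times S^n)$, which is generated by the Whitehead product.

Let $\iota$ be an arc from $\partial D^d$ to $\partial D_1$. Its variation vanishes in $K\cup D_2$, so it is a multiple of $[\partial D_2]$. We find the multiple in $K\cup D_1$. Deform the family of embeddings so that $D_2$ stays fixed and $D_1$ moves once over a sphere around it. Isotopy extension gives diffeomorphisms $\mu_{\zeta,t}$ of $K\cup D_1$, for $(\zeta,t)\in D^k\times[0,1]$, which move $D_1$ in this way and connect the identity to $\mu_\zeta$. The map $(\zeta,t,x)\mapsto\mu_{\zeta,t}(\iota(x))$ shows that $\var(\iota)$ agrees in $K\cup D_1$, up to sign, with the sphere traced out by the end point of $\iota$. This sphere has degree $\pm1$ around $D_2$. The other case is symmetric.
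\end{proof}

\subsection{Immersed barbells}
Let $X=X_0\#X_1\#X_2$. Choose non-trivial elements $w\in\pi_1(X_0)$, $\alpha\in\pi_1(X_1)$ and $\beta\in\pi_1(X_2)$, and put $\gamma=w\beta\alpha$. For $l=1,2$ let $C_l\cong S^n\times[0,1]$ be the neck that joins the punctured $X_l$ to the punctured $X_0$, and let $\Sigma_l$ be its boundary sphere on the side of $X_0$. Join $\Sigma_1$ to $\Sigma_2$ by an arc $a$ in $X_0$, and put the base point on $a$. The union $C_1\cup a\cup C_2$ is simply connected, so a path with both ends in it determines a based loop up to homotopy.

Choose an arc from $\Sigma_1$ to $\Sigma_2$ that crosses the necks four times, each time along a straight segment $\{\mathrm{pt}\}\times[0,1]$. The five parts $x_1,\dots,x_5$ outside the necks are prescribed by the following table.
$$\begin{array}{l|ccccc}
&x_1&x_2&x_3&x_4&x_5\\ \hline
\text{lies in}&X_0&X_2&X_0&X_1&X_0\\
\text{starts on}&C_1&C_2&C_2&C_1&C_1\\
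\text{ends on}&C_2&C_2&C_1&C_1&C_2\\
\text{represents}&w&\beta&1&\alpha&1
\end{array}$$
Since $d\geq3$, the arc can be chosen embedded and disjoint from $a$. Thicken it to a tube $D^n\times[0,1]$ that meets the boundaries of the necks in cross-sections. Glue this tube abstractly to $C_1\sqcup C_2$ along its two ends only. After smoothing corners the result is $K$, where $\partial D_l$ is the boundary sphere of $C_l$ opposite to $\Sigma_l$. We obtain an immersion $q:K\to X$ of codimension zero, whose double points are the four crossings of the tube with the necks.

Choose a smooth map $\chi:K\to\IR^k$ which is zero on $C_1\cup C_2$ and is a fixed vector of length $3$ on the four crossing parts of the tube. Then
$$K\times D^k\to X\times\IR^k,\qquad(x,\zeta)\mapsto(q(x),\zeta+\chi(x))$$
is an embedding. Transport the diffeomorphism $(x,\zeta)\mapsto(\mu_\zeta(x),\zeta)$ along it, and extend by the identity. This gives a compactly supported diffeomorphism $\Phi$ of $\interior(X)\times\IR^k$. Identifying $\IR^k$ with the interior of $\Delta^k$, we get an element
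$$[\Phi]\in\pi_k(\bdiff_\partial(X)).$$
Its image in $\pi_k(\aut_\partial(X))$ is represented by the family
$$f_\zeta(x)=\operatorname{pr}_X\Phi(x,\zeta),\qquad\zeta\in\IR^k\cup\{\infty\}=S^k.$$

This family satisfies the hypothesis of Proposition \ref{evaluate} for $Y=q(K)\cup a$. The space $Y$ is equivalent to a wedge of five circles and two $n$-spheres. The generators of $T=H_*(\Omega Y)$ are $x_1,\dots,x_5$ and the classes $y_1,y_2$ of $\Sigma_1,\Sigma_2$, based along $a$. Put
$$h_i=x_1\cdots x_i,\qquad h=h_5,\qquad z=hy_2h^{-1},\qquad z'=h^{-1}y_1h.$$
Brackets denote graded commutators in $T$.

\begin{lem}\label{xi}
We have $\xi(x_1)=\xi(x_3)=\xi(x_5)=0$ and
$$\xi(x_2)=\pm[z',x_2],\qquad\xi(x_4)=\pm[z,x_4].$$
The element $\xi(y_l)$ is a linear combination of the elements $t^{-1}[y_1,z]t$, where $t\in\{1,h_3,h_4\}$ for $l=1$ and $t\in\{h_1,h_2,h_5\}$ for $l=2$.
\end{lem}

\begin{proof}
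Map $\pi_{*+1}(Y)$ to $T_*$ by the Hurewicz homomorphism of $\Omega Y$. The action of $\pi_1(Y)$ becomes conjugation, and Whitehead products become commutators up to sign. For $\iota:(D^i,\partial D^i)\to(Y,*)$, let $\var_f(\iota)\in\pi_{k+i}(Y)$ be the difference class of the maps $f_\zeta(\iota(x))$ and $\iota(x)$. Then $\xi(x_i)=\pm\var_f(x_i)\,x_i$ and $\xi(y_l)=\pm\var_f(y_l)$.

All $f_\zeta$ fix the points outside $q(\interior K)$. For the representatives $\iota$ chosen below, the remaining points lie in disjoint $i$-disks that lift to $(K,\partial K)$. The two maps then differ only on corresponding disjoint $(k+i)$-disks. By additivity of difference classes, $\var_f(\iota)$ is the sum of the images of the variations of the lifts, transported to the base point along $\iota$.

The loops $x_1,x_3,x_5$ can be pushed to the side of the tube and closed up in $a\cup\Sigma_1\cup\Sigma_2$, avoiding the interiors of the cross-sections. They are then fixed by all $f_\zeta$.

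The loop $x_4$ can be represented in the same way, except that it has to cross $C_1$ at the start and cross back at the end. We let it do so away from the tube. By Lemma \ref{variation}(1), the first crossing contributes $\pm[\partial D_2]$ based along the tube, which is $\pm z$. The second crossing contributes the negative of this class, transported along $x_4$. This gives $\xi(x_4)=\pm(z-x_4zx_4^{-1})x_4$. For $x_2$ the same argument applies, with $[\partial D_1]$ based along the reversed tube, which is $\pm z'$.

The sphere $\Sigma_1$ is fixed outside three cross-sections of the tube. They lie at the start of $x_1$, the end of $x_3$ and the start of $x_5$. The part of the tube before them represents $t=1$, $h_3$ and $h_4$ respectively. By Lemma \ref{variation}(2), each contributes a multiple of $t^{-1}[y_1,z]t$. The cross-sections in $\Sigma_2$ lie at the end of $x_1$, the start of $x_3$ and the end of $x_5$, which gives $t=h_1,h_2,h_5$.
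\end{proof}

\begin{prop}\label{value}
The element $\kappa(f)$ is the sum of $\pm\{\gamma,w\}$ and a linear combination of
\begin{itemize}
\item[(a)] the seven other classes $\{\gamma^{\epsilon},x^{\eta}\}$ with $x\in\{w,\alpha\}$ and $\epsilon,\eta\in\{1,-1\}$, and
\item[(b)] classes whose first entry is $(w\beta)^{\pm1}$, $(\beta\alpha)^{\pm1}$ or $\alpha^{\pm1}$.
\end{itemize}
\end{prop}

\begin{proof}
We compute the terms in Proposition \ref{evaluate}. Write $\equiv$ for equality in $H_k(LY)$, where elements of $F$ can be moved cyclically. From (\ref{fox}) we get $\partial_{x_4}z=-zh_3$ and $\partial_{x_2}z'=h^{-1}y_1h_1$. Hence, for $t\in F$,
\begin{align*}
\partial_{x_4}[z,x_4]&=z+(1-x_4)\,\partial_{x_4}z\equiv z-zh_3+zh_4,\\
\partial_{x_2}[z',x_2]&=z'+(1-x_2)\,\partial_{x_2}z'\equiv y_1+y_1h_1h^{-1}-y_1h_2h^{-1},\\
\partial_{y_1}\big(t^{-1}[y_1,z]t\big)&=\pm t^{-1}z\equiv\pm zt^{-1},\\
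\partial_{y_2}\big(t^{-1}[y_1,z]t\big)&=t^{-1}y_1h\equiv y_1ht^{-1}.
\end{align*}
For $b\in F$, the classes $zb$ and $y_1b$ lie in the component of $LY$ given by the conjugacy class of $b$. The homomorphism $F\to\pi$ is given by
$$h_1\mapsto w,\qquad h_2,h_3\mapsto w\beta,\qquad h_4,h_5\mapsto\gamma.$$
Insert the values of $t$ from Lemma \ref{xi}. All terms but two then lie in the components of $1$, $(w\beta)^{\pm1}$, $(\beta\alpha)^{\pm1}$ and $\alpha^{\pm1}$ of $LX$, and contribute only classes of type (b). The exceptions are $zh_4$, which has coefficient $\pm1$, and a multiple of $zh_4^{-1}$. Their images in $H_k(LX)$ are $y_2\gamma$ and $y_2\gamma^{-1}$.

The element $\gamma$ is represented by a loop that crosses $\Sigma_2$ exactly twice, with $\delta_p=w$ and $\delta_p=w\beta=\gamma\alpha^{-1}$. Lemma \ref{intersect} gives
$$\langle c,\rot(y_2\gamma)\rangle=\pm\{\gamma,w\}\pm\{\gamma,w^{-1}\}\pm\{\gamma,\alpha^{-1}\}\pm\{\gamma,\alpha\}.$$
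For the reversed loop the $\delta_p$ are $\gamma^{-1}w$ and $\alpha^{-1}$. So the same formula holds with $\gamma^{-1}$ in place of $\gamma$, and the proposition follows.
\end{proof}

\section{Homological Instability}\label{instability}

\subsection{A detection result}
The three theorems of the introduction are consequences of the following statement.

\begin{prop}\label{detect}
Let $X$ be a connected sum of at least $5j$ compact oriented $d$-manifolds, none of which is simply connected. There are classes
$$\lambda_r\in H^{jn}(B\aut_\partial(X))\qquad\text{and}\qquad\omega_r\in H_{jn}(B\bdiff_\partial(X)),\qquad r=1,2,\dots,$$
with the following properties.
\begin{enumerate}
\item The value of $\lambda_r$ on the image of $\omega_s$ is $\pm1$ for $r=s$ and $0$ otherwise.
\item Let $X'\subset X$ be a compact connected submanifold of codimension zero such that the image of $\pi_1(X')$ lies in a proper free factor of $\pi_1(X)$. Then every $\lambda_r$ vanishes on $B\aut_\partial(X')$.
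\item Every $\lambda_r$ vanishes on $B\homeo_\partial(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $X=X^{(1)}\#\cdots\#X^{(j)}$, where each $X^{(i)}$ consists of at least five of the given summands. Singling out two summands of each $X^{(i)}$ gives decompositions
$$\pi=\pi_1(X)=\Pi_1*\cdots*\Pi_j,\qquad\Pi_i=P_i*G_{i,1}*G_{i,2},$$
in which $P_i$ is a free product of at least three non-trivial groups. Choose $v_i\in P_i$, $\alpha_i\in G_{i,1}$ and $\beta_i\in G_{i,2}$ by Lemma \ref{filling}. By (\ref{roots}) we can choose powers $w_{r,i}$ of $v_i$, with exponents at least two, such that the numbers $\rho(w_{r,i})$ are pairwise distinct and differ from all $\rho(\alpha_l)$. Put
$$\gamma_{r,i}=w_{r,i}\beta_i\alpha_i,\qquad o_r=\big(\{\gamma_{r,1},w_{r,1}\},\dots,\{\gamma_{r,j},w_{r,j}\}\big)\in\cO(\pi)^j.$$
By Proposition \ref{orbits}(1), $\gamma_{r,i}$ fills $\Pi_i$. The characteristic function of the $\Aut(\pi)$-orbit of $o_r$ extends linearly to a map of local systems $\psi_r:V^{\otimes j}\to\IQ$. We apply it to the $j$-th cup power of $\kappa$ and define
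$$\lambda_r=\psi_r(\kappa^j).$$

Property (3) follows from Proposition \ref{vanishing}(2). For (2), by Proposition \ref{vanishing}(1) it is enough to show that $\psi_r$ vanishes on $(V')^{\otimes j}$. If it did not, some proper free factor $A$ of $\pi$ would contain a conjugate of each $\gamma_{r,i}$. It would then contain a conjugate of each $\Pi_i$, so it would normally generate $\pi$. This is impossible for a proper free factor.

Apply the construction of Section \ref{barbells} inside $X^{(i)}$ to the elements $w_{s,i},\alpha_i,\beta_i$. This gives block diffeomorphisms $\Phi_{s,i}$ and families $f_{s,i}$. For fixed $s$ they are supported over disjoint parts of $X$, so together they define a map $(S^n)^j\to B\bdiff_\partial(X)$. Let $\omega_s$ be the image of the fundamental class. The space $(S^n)^j$ is simply connected, and $\kappa$ takes the value $\kappa(f_{s,i})$ on its $i$-th factor. Hence
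$$\langle\kappa^j,\omega_s\rangle=\sum_{\sigma}\pm\,\kappa(f_{s,\sigma(1)})\otimes\cdots\otimes\kappa(f_{s,\sigma(j)}),$$
where $\sigma$ runs through the permutations of $1,\dots,j$. Expand the factors by Proposition \ref{value}, and consider a term that lies in the orbit of $o_r$.

The ranks of the free factors filled by the first entries of its $j$ pairs must add up to the rank of $\pi$. Every pair in $\kappa(f_{s,i})$ has first entry conjugate into $\Pi_i$, and for a pair of type (b) it is conjugate into a proper free factor of $\Pi_i$. So no pair of type (b) occurs in the term.

By Proposition \ref{orbits}(2), the value of $\rho$ on the $i$-th pair of the term is now $\rho(w_{s,\sigma(i)})$ or $\rho(\alpha_{\sigma(i)})$. It must equal $\rho(w_{r,i})$, so $r=s$ and $\sigma$ is the identity. Finally, Proposition \ref{orbits}(3) excludes the pairs of type (a). The only remaining term is $o_r$ itself, which occurs for $r=s$ with coefficient $\pm1$. This proves (1).
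\end{proof}

\subsection{Homological instability for homotopy automorphisms}

\begin{THMA}
Let $d\geq3$ and $\pi_1(N)\neq1$. For every $M$, every $j\geq1$ and every $g\geq5j$, the stabilization map
$$H_{j(d-1)}(B\aut_\partial(M_{g-1});\IQ)\to H_{j(d-1)}(B\aut_\partial(M_g);\IQ)$$
has infinite dimensional cokernel.
\end{THMA}

\begin{proof}
The manifold $X=M_g$ is the connected sum of $M\#N$ and $g-1$ copies of $N$, so Proposition \ref{detect} applies. The fundamental group of $X'=M_{g-1}$ is a proper free factor of $\pi_1(X)$. Thus the $\lambda_r$ vanish on the image of the stabilization map, and the images of the $\omega_r$ are linearly independent in its cokernel.
\end{proof}

We now show that instability need not occur below degree $d-1$. Let $F_g$ be the free group of rank $g$.

\begin{prop}\label{sharp}
Let $M=D^d$ and $N=S^1\times S^{d-1}$. Then $B\aut_\partial(M_g)\to B\Aut(F_g)$ induces an isomorphism on rational homology in degrees at most $d-2$. In particular, rational homological stability holds in these degrees.
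\end{prop}

\begin{proof}
The manifold $X=M_g$ is equivalent to $\bigvee_g(S^1\vee S^n)$. For suitable generators $x_l,y_l$, its boundary represents $\sum_l(x_l\cdot y_l-y_l)\in\pi_n(X)$. The groups $\pi_i(X)$ are torsion for $1<i<2n-1$ with $i\neq n$, and $\pi_{2n-1}(X)\otimes\IQ$ is spanned by Whitehead products of translates of the $y_l$. Consider the fibration
$$\aut_\partial(X)\to\aut_*(X)\to\map_*(S^n,X).$$
The homotopy groups of the total space and of the base are torsion in degrees $0<i<k$. In degree $k$ the map between them is
$$\pi_n(X)^g\oplus\pi_{2n-1}(X)^g\to\pi_{2n-1}(X),\qquad(a_l,b_l)\mapsto\sum_l\big(\pm[a_l,x_l\cdot y_l]+x_l\cdot b_l-b_l\big).$$
Its cokernel is a quotient of the $F_g$-coinvariants in which all the Whitehead products vanish, so it is torsion. Hence $\pi_i(\aut_\partial(X))$ is torsion for $0<i<k$, and the kernel of $\pi_0(\aut_\partial(X))\to\pi_0(\aut_*(X))$ is a torsion abelian group.

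By Poincar\'e duality, $\pi_n(X)\cong H^1(X,\partial X;\IZ F_g)$ is the group of crossed homomorphisms $F_g\to\IZ F_g$. An element of $\aut_\partial(X)$ that acts trivially on $F_g$ therefore acts trivially on $\pi_n(X)$, and so is trivial in $\pi_0(\aut_*(X))$. The Nielsen generators of $\Aut(F_g)$ are realized by sliding, reversing and permuting the handles. It follows that the homotopy fiber of $B\aut_\partial(X)\to B\Aut(F_g)$ is connected, with torsion abelian homotopy groups in degrees $1,\dots,k$. Its reduced rational homology thus vanishes in degrees at most $k$, which proves the first claim. The second follows from homological stability for $\Aut(F_g)$ \cite{HV98}.
\end{proof}

\subsection{Homological instability for block diffeomorphisms}

\begin{THMB}
Let $d\geq3$ and $\pi_1(N)\neq1$. For every $M$, every $j\geq1$ and every $g\geq5j$, the stabilization map
$$H_{j(d-1)}(B\bdiff_\partial(M_{g-1});\IQ)\to H_{j(d-1)}(B\bdiff_\partial(M_g);\IQ)$$
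has infinite dimensional cokernel.
\end{THMB}

\begin{proof}
Apply Proposition \ref{detect} to $X=M_g$ and pull the $\lambda_r$ back to $B\bdiff_\partial(M_g)$. They vanish on $B\bdiff_\partial(M_{g-1})$, because its map to $B\aut_\partial(M_g)$ factors through $B\aut_\partial(M_{g-1})$. So the $\omega_r$ are linearly independent in the cokernel.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Proposition \ref{detect}(3), the $\lambda_r$ vanish on $B\homeo_\partial(X)$, and hence on $B\diff_\partial(X)$. By Proposition \ref{detect}(1), the classes $\omega_r$ give linearly independent elements in both cokernels.
\end{proof}

\end{document}
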